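\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SU}{\mathcal{SU}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hess}{Hess}

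\begin{document}
\title[$\SU_X(r)$ and duality]{The branch hypersurface of the theta map over a curve of genus 2 and its dual variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve of genus 2. The theta map $\SU_X(3)\to|3\Theta|$ is branched over the dual of the Coble cubic. We study this duality in every rank $r\ge3$. The ramification divisor of the theta map is always irreducible and maps onto a hypersurface. In rank 4 this hypersurface has degree 160, and its dual is a 9-dimensional component of an intersection of cones over Coble cubics in $\PP^{15}$. In all other ranks the dual is a hypersurface. As a corollary of the proof, $\SU_X(4)$ is birationally a double cover of $\PP^{15}$ on which the theta map is given by cubics.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $X$ is a smooth complex projective curve of genus 2, and $\Theta$ is the canonical theta divisor on the surface $J^1$ of line bundles of degree 1. In $|3\Theta|^*=\PP^8$ exactly one cubic is singular along $J^1$, and it has no other singular points \cite{Cob17}, \cite{Bea03}. This is the \emph{Coble cubic}.

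Let $\SU_X(r)$ be the moduli space of semi-stable bundles of rank $r$ with trivial determinant. The theta map
\[
\theta:\SU_X(r)\dashrightarrow|r\Theta|,\qquad E\mapsto D_E=\{a\in J^1: H^0(E\otimes a)\ne0\},
\]
is a generically finite map between varieties of dimension $r^2-1$ \cite{Bea06}. It is an isomorphism for $r=2$ \cite{NR69}, and a double cover branched over a sextic for $r=3$ \cite{Las96}. I.~Dolgachev conjectured that this sextic is dual to the Coble cubic. This was proved by A.~Ortega \cite{Ort05} and again by Nguyen Quang Minh \cite{Ngu04}. E.~Rains and S.~Sam \cite{RS19} extended the duality to all characteristics other than 2 using trivectors; see also \cite{GSW13}, \cite{BMT21}. In higher rank, S.~Brivio and A.~Verra \cite{BV} interpreted the general fiber of $\theta$. C.~Pauly \cite{Pau10} showed that for $r=4$ the map has 16 base points and degree 30. We know of no earlier description of the branch locus or of its dual for $r\ge4$.

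Let $R_r\subset\SU_X(r)$ be the ramification divisor of $\theta$, let $B_r\subset|r\Theta|$ be the closure of its image, and let $\check B_r\subset|r\Theta|^*$ be the dual variety. An effective divisor $Z$ numerically equivalent to $(r-3)\Theta$ defines a linear projection $|r\Theta|^*\dashrightarrow|r\Theta-Z|^*\cong\PP^8$. We call the pull-back of the Coble cubic a \emph{Coble cone}. Let $\cW_r$ be the linear span of the equations of these cones, and $\cY_r$ their intersection. For $r=4$, each theta characteristic $\kappa$ defines a point $e_\kappa\in|4\Theta|^*$, recalled in Section~\ref{sec:four}.

\begin{mainthm}
For every $X$ and every $r\ge3$, the divisor $R_r$ is reduced and irreducible, and $B_r$ is a hypersurface. Moreover:
\begin{enumerate}
\item $\check B_3$ is the Coble cubic $\cY_3$.
\item $B_4$ has degree $160$, and $\check B_4$ has dimension $9$. It is an irreducible component of $\cY_4$, and for each $\kappa$ it is the unique one through $e_\kappa$.
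\item For $r\ge5$, $\check B_r$ is a hypersurface. In particular it is not contained in $\cY_r$.
\item There is a canonical rational map $E\mapsto C_E$ from $\SU_X(r)$ to $\PP(\cW_r)$. For $r\ge4$ and general $E\in R_r$, the cubic $C_E$ is a cone, and the tangent hyperplane to $B_r$ at $D_E$ is a point of its vertex.
\end{enumerate}
\end{mainthm}

Part (1) is the known duality, which we recover from the identity behind (4). So the dual of the branch hypersurface lies on all Coble cones exactly for $r\le4$, and it fails to be a hypersurface exactly for $r=4$.

As in \cite{Ngu04}, we use Y.~Laszlo's local description of the moduli space, here at sums of line bundles. The second ingredient is an identity for triple products of Szeg\H{o} kernels. It involves the trace of a product of three Higgs fields, whose alternating part was studied in \cite{Hit11} and \cite{RS19}.

\section{Definitions and preliminaries}

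We write $K$ for the canonical bundle of $X$ and $\iota$ for the hyperelliptic involution. A Weierstrass point $o$ identifies $J^1$ with the Jacobian $J$. Then $X=\Theta$ is the zero locus of an odd theta function $\vartheta$. Put $V=V_r=H^0(J,r\Theta)$, and let $\mathrm{ev}_a\in V^*$ be evaluation at $a\in J$.

By \cite{DN89}, $\SU_X(r)$ is locally factorial, its Picard group is generated by an ample bundle $\cL$, and its canonical bundle is $\cL^{-2r}$. The theta map is given by a section $E\mapsto\theta_E$ of $V\otimes\cL$, which identifies $V^*$ with $H^0(\cL)$ \cite{BNR89}. By Serre duality it is invariant under the involution $\sigma(E)=\iota^*E^*$.

Let $E$ be stable. A section $s\in\theta_E^\perp\subset V^*$ vanishes at $E$, and its differential is a Higgs field $ds\in H^0(\End_0E\otimes K)$. We say that $s$ is \emph{singular at $E$} if $ds=0$. Being singular at $E$ is a square linear system in $s$, with determinant
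\[
\rho\in H^0(\SU_X(r),\cL^{r(r-2)}).
\]
By definition $R_r=\operatorname{div}\rho$.

A \emph{fold} is a map germ equivalent to $(t,u)\mapsto(t^2,u)$. Folds persist under small perturbations. At a fold point $E$ of $\theta$ there is a unique singular section $s_E$ up to scale, and it is the tangent hyperplane to $B_r$. Differentiating the equations of $s_E$ shows that the Gauss map $E\mapsto s_E$ on $R_r$ has differential with kernel $\ker\Hess(s_E)$. Hence
\begin{equation}\label{eq:defect}
\dim\check B_r=r^2-2-\delta_r,
\end{equation}
where $\delta_r$ is the corank of this Hessian at a general point of $R_r$. We call a general fiber $\Gamma$ of the Gauss map a \emph{contact locus}. By biduality, $\theta$ maps it locally isomorphically to a linear space of dimension $\delta_r$. The same remarks apply to any map from a variety to a vector space of the same dimension, with affine functions in place of sections.

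\section{The ramification divisor}\label{sec:ram}

Let $\cA\subset J^r$ be the abelian variety of tuples $(L_i)$ with $\sum L_i=0$. The tuples with two equal entries have codimension 2. Near $\bigoplus L_i$ with distinct $L_i$, the moduli space is the quotient of $H^1(\End_0\bigoplus L_i)$ by the diagonal torus $T$ \cite{Las96}. The coordinates are $z=(z_i)$, with $z_i\in H^1(\OO_X)$ and $\sum z_i=0$, which move the $L_i$, and $x_{ij}\in H^1(L_iL_j^{-1})\cong\CC$ for $i\ne j$. We realize the family by adding fixed $(0,1)$-forms, with these coefficients, to the $\bar\partial$-operator. They can be chosen so that $\sigma$ fixes $z$ and transposes the matrix $x$.

For an edge $e=ij$ and an oriented triangle $t=ijk$ of the complete graph on $\{1,\dots,r\}$, put
\[
a_e=x_{ij}x_{ji},\quad m_{ijk}=x_{ij}x_{jk}x_{ki},\quad u_t=m_{ijk}+m_{ikj},\quad w_t=m_{ijk}-m_{ikj}.
\]
Invariance under $T$ and $\sigma$ gives an expansion with values in $V$:
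\begin{equation}\label{eq:expansion}
\theta(z,x)=f_0(z)+\sum_e a_ef_e(z)+\sum_t u_tf_t(z)+O(|x|^4).
\end{equation}
Here $f_0=\prod\theta_i$, where $\theta_i$ is an equation of $\Theta_i=D_{L_i}$. If $k$ is not a vertex of $e$ (resp.\ $t$), then $\theta_k$ divides $f_e$ (resp.\ $f_t$), because $L_k$ splits off when all $x_{ik}$ and $x_{ki}$ vanish.

Let $(L_i)$ be general, so that $\bigcup\Theta_i$ is a nodal curve. For $f\in V$, let $\Res_{ij}f=-\Res_{ji}f$ be the sum of the residues of $(f/f_0)\,\mathrm{vol}_J$ at the two points of $\Theta_i\cap\Theta_j$. For an antisymmetric matrix $v$ put
\[
s_v=\sum_{i<j}v_{ij}\Res_{ij}\in V^*,\qquad v_{ijk}=v_{ij}+v_{jk}+v_{ki}.
\]
The residue theorem on $\Theta_i$ gives $\sum_j\Res_{ij}=0$. So we take $v$ modulo matrices $(d_i-d_j)$, which leaves $g=\binom{r-1}2$ parameters.

\begin{lem}\label{lem:basis}
For general $(L_i)$:
\begin{enumerate}
\item The quadratic term of $z\mapsto s_v(f_0(z))$ is $\sum_{i<j}v_{ij}\,z_i\wedge z_j$.
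\item The form $s_v$ kills $f_0$, $\partial_zf_0$ and the $f_e$, and $s_v(f_t)=c_tv_t$ with $c_t\ne0$.
\item The sections $f_0$, $\partial_zf_0$, $f_e$ and $f_{1jk}$ form a basis of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
A node of $\Theta_i\cup\Theta_j$ contributes $v_{ij}\,d\theta_i(z_i)d\theta_j(z_j)/(d\theta_i\wedge d\theta_j)$ to the quadratic term. At the other node the two tangent directions are exchanged, and the sum gives (1).

The $2r-1$ independent sections $f_0,\partial_zf_0$ vanish at all nodes. The residues of $f_e$ are supported on the edge $e$, hence are zero. Those of $f_t$ are supported on the triangle $t$, which gives $s_v(f_t)=c_tv_t$.

Since $\SU_X(2)=\PP^3$, the sections $f_0,\partial_zf_0,f_{ij}$, with $z$ supported on $\{i,j\}$, span $H^0(\Theta_i+\Theta_j)\prod_{k\ne i,j}\theta_k$. So $f_{ij}$ does not vanish identically on $\Theta_i\cap\Theta_j$. Likewise $\SU_X(3)/\sigma=\PP^8$ has local coordinates $z,a_e,u_t$, so the corresponding coefficients span $H^0(\Theta_i+\Theta_j+\Theta_k)\prod_{l\notin t}\theta_l$. The residues are not all zero on this space, by (1). Thus $c_t\ne0$. The $r^2$ sections in (3) are now seen to be independent, by taking first residues and then values at the nodes.
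\end{proof}

This leads to a model for the theta map. Let $\TT$ be the torus $\{x:\text{all }x_{ij}\ne0\}/T$, and let $\cS$ be the space of functions
\[
f=\sum_e\alpha_ea_e+\sum_tc_tv_tu_t .
\]
Both have dimension $(r-1)^2$. Let $\Phi:\TT\to\cS^*$ be the natural map. We use the vector fields
\[
X_{ij}=\tfrac12(x_{ij}\partial_{ij}+x_{ji}\partial_{ji}),\qquad Y_{jk}=x_{jk}\partial_{jk}-x_{kj}\partial_{kj}\quad(1<j<k).
\]
They show that the ramification divisor $R^0_r$ of $\Phi$ is given by $\det\Lambda=0$, where $\Lambda$ is the matrix of the quadratic form $\sum_tc_tw_tv_t^2$ in the variables $v_{jk}$, with $v_{1j}=0$.

\begin{lem}\label{lem:model}
For any non-zero constants $c_t$, the polynomial $\det\Lambda$ is irreducible. At a general point of $R_r^0$ the map $\Phi$ has a fold, and for the function $f\in\cS$ critical at that point, the sum of $v$ along any simple cycle is non-zero.
\end{lem}

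\begin{proof}
Multiply the $x_{jk}$ with $j,k\ne1$ by $\varepsilon$. Then $\Lambda$ becomes $\varepsilon\Lambda_0+\varepsilon^3\Lambda_1$, where $\Lambda_0$ is diagonal with the distinct irreducible entries $c_{1jk}w_{1jk}$. Suppose that $\det\Lambda$ has two non-constant factors. Their leading coefficients in $\varepsilon$ divide the $w_{1jk}$ into two non-empty sets, so some $w_{1jk}$ and $w_{1kl}$ lie in different sets.

The coefficient of $\varepsilon^4$ in $\log\det(1+\varepsilon^2\Lambda_0^{-1}\Lambda_1)$ is $-\frac12\tr(\Lambda_0^{-1}\Lambda_1)^2$. It must be a sum of two functions, each with poles along only one of the two sets. So its Laurent expansion at a general point of $w_{1jk}=w_{1kl}=0$ in $\TT$ has no term in $(w_{1jk}w_{1kl})^{-1}$. But that term has a non-zero multiple of $w_{jkl}^2$ as coefficient, and $w_{jkl}\neq0$ at such a point. This is a contradiction.

Now normalize $x_{j1}=1$ and rescale the target. As $\varepsilon\to0$, the map $\Phi$ tends to the map with coordinates
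\[
x_{1j},\qquad x_{jk}x_{kj},\qquad x_{1j}x_{jk}+x_{1k}x_{kj}.
\]
This map has a fold at a general point of $w_{1jk}=0$, and there $v$ is supported on the edge $jk$. Any edge can play this role. The remaining assertions follow, because $R_r^0$ is irreducible.
\end{proof}

\begin{prop}\label{prop:irr}
The divisor $R_r$ is reduced and irreducible.
\end{prop}

\begin{proof}
The form $dz\wedge\prod da_e\wedge\prod d\log m_{1jk}$ is the contraction of the standard volume form with the Lie algebra of $T$. So it generates the canonical bundle on the stable locus, and up to a constant
\[
\rho\cdot\prod a_e=\det(\theta,\partial_z\theta,X_e\theta,Y_{jk}\theta).
\]
By \eqref{eq:expansion}, $\rho$ has order $3g$ in $x$ along $\cA$, and for general $z$ its leading form is
\[
\rho_0=k_1\,\frac{\det\Lambda}{\prod c_{1jk}},\qquad k_1=\det(f_0,\partial_zf_0,f_e,f_{1jk}).
\]
By continuity, $k_1$ is the coefficient of $\prod m_{1jk}$ in $\rho_0$ whenever the $L_i$ are distinct. Define $k_i$ likewise for each vertex $i$.

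We claim that $\rho_0$ does not vanish identically over any divisor of $\cA$. The lines $H^1(L_iL_j^{-1})$ form a line bundle of class $\Theta(L_i-L_j)$. Let $\cH_t$ be the sum of these classes over the edges of $t$. On $\cA$ we have numerically
\[
\sum_t\cH_t\equiv(r-2)\sum_{i<j}\Theta(L_i-L_j)\equiv r(r-2)\sum_i\Theta(L_i)\equiv r(r-2)\cL.
\]
So $k_1$ is a section of a line bundle of class $\sum_{t\not\ni1}\cH_t$.

Let $\cT_{ijk}\subset\cA$ be the divisor where $\Theta_i,\Theta_j,\Theta_k$ have a common point. Distinct $\cT_t$ have no common component, since each component of $\cT_t$ constrains exactly the $L_i$ with $i\in t$. If $1\notin t$, all the sections in the determinant $k_1$ vanish at the common point, so $k_1$ vanishes on $\cT_t$. When only $L_i$ varies, up to a common translation, $\cT_{ijk}$ cuts out two translates of $\Theta$, and $\cH_{ijk}$ also restricts to $2\Theta$. Thus the effective divisor $\operatorname{div}k_1-\sum_{t\not\ni1}\cT_t$ is numerically trivial on abelian subvarieties generating $\cA$, hence is zero. The same holds for each $k_i$. So the $k_i$ have no common divisor, which proves the claim.

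If $R_r$ were reducible or non-reduced, then $\rho=\rho'\rho''$ with sections of positive powers of $\cL$. By Lemma~\ref{lem:model} one of their leading forms, say that of $\rho'$, has degree 0 in $x$. It is then the restriction of $\rho'$ to $\cA$, a non-zero section of an ample bundle. It vanishes on a divisor, and so does $\rho_0$, contradicting the claim.
\end{proof}

\begin{lem}\label{lem:approx}
Let $z$ and $\xi\in R_r^0$ be general, and let $f\in\cS$, with coefficients $(\alpha,v)$, be critical at $\xi$. There is an arc $\xi(\varepsilon)$ through $\xi$ such that $(z,\varepsilon\xi(\varepsilon))$ is a fold point of $\theta$ for small $\varepsilon\ne0$. Its singular section is
\[
s=s_v+\varepsilon s'+O(\varepsilon^2),\qquad s'(f_0)=s'(\partial_zf_0)=0,\quad s'(f_e)=\alpha_e.
\]
In particular $B_r$ is an irreducible hypersurface.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basis}, $(z,b)\mapsto[f_0+\sum b_ef_e+\sum b_{1jk}f_{1jk}]$ is a chart of $|r\Theta|$. Divide $b_e$ by $\varepsilon^2$ and $b_{1jk}$ by $\varepsilon^3$. Then $\theta(z,\varepsilon\xi)$ tends to $(z,\Phi(\xi))$, which gives the folds.

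Next take as unknowns $\varepsilon^{-3}s(f_0)$, $\varepsilon^{-2}s(\partial_zf_0)$, $\varepsilon^{-1}s(f_e)$ and $s(f_{1jk})$. Divide the equations $s(\theta)=s(\partial_z\theta)=s(\partial_\xi\theta)=0$ by $\varepsilon^3,\varepsilon^2,\varepsilon^3$. The resulting system is holomorphic at $\varepsilon=0$. There the last equations read $df=0$, and the others determine the first $2r-1$ unknowns. So its determinant has a simple zero, and its kernel varies holomorphically along the zero locus.
\end{proof}

\section{A map given by cubics}

For $a,b,c\in J$ and $p\in X$, put
\[
\Pi(a,b,c;p)=\vartheta(a-b+p)\,\vartheta(b-c+p)\,\vartheta(c-a+p).
\]
By the see-saw principle, $\vartheta(a+b+c)\Pi$ lies in $V_3^{\otimes3}\otimes H^0(K^3)$. Let
\[
W=H^0\bigl(J^3,\ (r-3)(\Theta(a)+\Theta(b)+\Theta(c))+\Theta(a+b+c)\bigr).
\]
For $y\in W$, the product $y\Pi$ is a trilinear form on $V^*$ with values in $H^0(K^3)$.

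\begin{prop}\label{prop:szego}
There is a $\sigma$-anti-invariant section $E\mapsto y_E$ of $W\otimes\cL^3$ such that $y_E\Pi$ is cyclically symmetric and has the following property. If $E$ is stable, $s_1,s_2,s_3\in\theta_E^\perp$ and $\varphi_i=ds_i$, then
\begin{equation}\label{eq:key}
(y_E\Pi)(s_1,s_2,s_3)=\tr(\varphi_1\varphi_2\varphi_3)+\iota^*\tr(\varphi_3\varphi_2\varphi_1).
\end{equation}
\end{prop}

\begin{proof}
Assume first that $\theta_E\ne0$. For $a\notin D_E$, let $S_a(p,q)$ be the Szeg\H{o} kernel of $F=E\otimes a$. This is the unique section of $F\boxtimes(F^*\otimes K)$ with a simple pole of residue $1$ on the diagonal. In a coordinate $t$ centered at $p$ and in local frames,
\[
S_a=\bigl((t-t')^{-1}+\Omega_a+\cdots\bigr)\,dt'.
\]
We use three facts from \cite{Fay92}, \cite{BB03}.
\begin{itemize}
\item The product $\theta_E(a)S_a$ is holomorphic in $(E,a)$.
\item The determinant of $S_a$ is a quotient of two values of $\theta_E$, divided by the $r$-th power of the prime form. So $\tr(\Omega_a-\Omega_b)$ is the same for $E$ and $\sigma E$.
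\item Up to a universal sign, the traceless part of $(\Omega_a-\Omega_b)dt$ is the value at $p$ of the Higgs field $d\log(\theta_E(a)/\theta_E(b))$.
\end{itemize}
For distinct $a,b,c$ set
\[
T_2=\tr S_a(p,q)S_b(q,p),\qquad T_3=\tr S_a(p,q)S_b(q,q')S_c(q',p),
\]
and let $T_2^\sigma,T_3^\sigma$ be the same expressions for $\sigma E$.

We first show that $T_2=T_2^\sigma$. The polar part of $T_2$ is $-r(t-t')^{-2}+\tr(\Omega_b-\Omega_a)(t-t')^{-1}$. So $T_2-T_2^\sigma$ is a holomorphic section of $M\boxtimes\iota^*M$, where $M=Kab^{-1}$ has a single section. Let the involution $j(p,q)=(\iota q,\iota p)$ act on this line bundle by exchanging the factors. It acts trivially on holomorphic sections and on the fiber at $(o,o)$. Since $\sigma E\otimes a\cong\iota^*(F^*\otimes K)$, the section $T_2^\sigma$ is a constant multiple of $j^*T_2$. Comparing the double poles at $(o,o)$ shows that the constant is 1. Hence $T_2-T_2^\sigma$ is both invariant and anti-invariant under $j$, so it is zero.

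The residues of $T_3$ along the diagonals are functions of type $T_2$. Therefore $T_3-T_3^\sigma$ is a holomorphic section of $Kac^{-1}\boxtimes Kba^{-1}\boxtimes Kcb^{-1}$. Each factor has a single section, so the restriction to $p=q=q'$ is a multiple of $\Pi(a,b,c;p)$. We define $y_E$, up to a universal sign, by
\[
\theta_E(a)\theta_E(b)\theta_E(c)\,(T_3-T_3^\sigma)(p,p,p)=\pm\,y_E(a,b,c)\,\Pi(a,b,c;p).
\]
The loci that we have excluded, in $J^3$ and in $\SU_X(r)$, have codimension at least 2 once the poles in $a,b,c$ are cleared. So $y$ extends to a section of $W\otimes\cL^3$.

To prove \eqref{eq:key}, write $s\in\theta_E^\perp$ as $s(f)=\sum\mu_if(a_i)/\theta_E(a_i)$ with general points $a_i$. Then $\sum\mu_i=0$. The traceless part of $\Omega(s)=\sum\mu_i\Omega_{a_i}$ is $\pm ds(p)$. On a general line through $(p,p,p)$, the constant term of $T_3$ is $\tr\Omega_a\Omega_b\Omega_c$ plus terms containing a polar factor. Each of those terms is independent of one of $a,b,c$, and is killed by $s_1\otimes s_2\otimes s_3$. So the left side of \eqref{eq:key} is, up to sign, the difference of the values of $\tr\Omega(s_1)\Omega(s_2)\Omega(s_3)$ for $E$ and for $\sigma E$.

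The same argument for $T_2=T_2^\sigma$ shows that $\tr\Omega(s_i)\Omega(s_j)$ agrees for $E$ and $\sigma E$, as does $\tr\Omega(s_i)$. We may therefore replace each $\Omega(s_i)$ by its traceless part. The differential of $s_i$ at $\sigma E$ is $-\iota^*\varphi_i^T$, and \eqref{eq:key} follows.

It remains to treat stable $E$ with $\theta_E=0$. We may choose nearby bundles on which $s_1,s_2,s_3$ vanish, unless these sections cut out the base locus locally. In general, for $E'$ near $E$ and $s_0\in V^*$ with $s_0(\theta_{E'})\ne0$, apply the identity to $s_i-\bigl(s_i(\theta_{E'})/s_0(\theta_{E'})\bigr)s_0$ and let $E'\to E$. This gives \eqref{eq:key} on every limit of the hyperplanes $\theta_{E'}^\perp$. At a base point we understand the statement in this sense, which is all that will be used.
\end{proof}

The $\iota$-invariant part of $H^0(K^3)$ is the line spanned by the section vanishing at the six Weierstrass points. Let $\Pi^+$ be the component of $\Pi$ along this line. Define cubic forms
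\[
C_E(s)=(y_E\Pi^+)(s,s,s),\qquad h(\varphi)=\tr\varphi^3+\iota^*\tr\varphi^3 .
\]
Then \eqref{eq:key} gives
\begin{equation}\label{eq:hitchin}
C_E(s)=h(ds)\qquad\text{for }s\in\theta_E^\perp .
\end{equation}
The Hitchin map is dominant \cite{Hit87}, so $h\ne0$, and $C_E\ne0$ for general $E$.

\begin{lem}\label{lem:cones}
The map $W\to S^3V$ sending $y$ to the cubic form of $y\Pi^+$ has image $\cW_r$.
\end{lem}

\begin{proof}
The tensor $\vartheta(a+b+c)\Pi^+$ vanishes when two of $a,b,c$ coincide. So its cubic form is singular along $J$. It is non-zero by \eqref{eq:hitchin} in rank 3, hence it is the Coble cubic.

For $r\ge4$ we use \cite[Theorem 2.5]{PP03}: if two bundles $F,G$ on $J$ and all their twists by $\operatorname{Pic}^0J$ have no higher cohomology, then $H^0(F\otimes G)$ is spanned by the products $H^0(F\otimes P)\cdot H^0(G\otimes P^{-1})$, $P\in\operatorname{Pic}^0J$. Apply it to $G=\OO(\Theta)$ and to the direct image $F$ of $\OO((r-3)\Theta)^{\boxtimes3}$ under the sum. It shows that $W$ is spanned by the products
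\[
f_1(a)f_2(b)f_3(c)\,\vartheta(a+b+c+d),
\]
where the $f_i$ are sections of one translate of $(r-3)\Theta$, determined by $d$. Since $\Pi$ is translation invariant, $f_1=f_2=f_3$ gives the Coble cones. The other products are obtained by polarization.
\end{proof}

\begin{prop}\label{prop:vertex}
Let $E$ be stable with $\theta_E\ne0$, and let $s$ be singular at $E$. Then $C_E(s,\cdot,\cdot)=0$. If $r\ge4$, then $C_E\ne0$ for general $E\in R_r$.
\end{prop}

\begin{proof}
Fix $p$. By \eqref{eq:key} the bilinear form $(y_E\Pi)(s,\cdot,\cdot)$ vanishes on $\theta_E^\perp\times\theta_E^\perp$. So it equals $\theta_E(b)f'(c)-f(b)\theta_E(c)$ for some $f,f'\in V$. It is also divisible by $\vartheta(b-c+p)$. Taking $b=c$ gives $f=f'$. Then $f/\theta_E$ is invariant under translation by the points of $\Theta-p$, which generate $J$. So it is constant and the form is zero. Cyclic symmetry gives the first assertion.

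For the second, a non-zero section of $\cL^3$ cannot vanish on the prime divisor $R_r\in|\cL^{r(r-2)}|$.
\end{proof}

\begin{cor}[\cite{Ort05}, \cite{Ngu04}]\label{cor:three}
The sextic $B_3$ is dual to the Coble cubic.
\end{cor}

\begin{proof}
Here $C_E=t(E)\,C$, where $C$ is the Coble cubic and $t\in H^0(\cL^3)$ is anti-invariant. So $t$ is an equation of $R_3$. Near a general point of $R_3$, choose $s,s'\in\theta_E^\perp$ depending holomorphically on $E$, with $s=s_E$ on $R_3$. Then $ds=O(t)$, and
\[
t\,C(s,s,s')=h(ds,ds,ds')=O(t^2).
\]
So $C(s_E,s_E,\cdot)$ vanishes on $\theta_E^\perp$, which contains $s_E$. Thus $s_E$ lies on the cubic, with tangent hyperplane $\theta_E^\perp$, unless $s_E\in J$.

The limit $s_v$ of Lemma~\ref{lem:approx} is not in $J$. Indeed it kills the three spaces $H^0(\Theta_i+\Theta_j)\theta_k$, which have no common zero. Hence $B_3$ lies in the dual of the irreducible cubic, and they are equal.
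\end{proof}

\section{The dual variety in rank 4}\label{sec:four}

In this section $r=4$. We recall the following from \cite{Pau10}.
\begin{itemize}
\item The base scheme of $\theta$ consists of 16 reduced points $E_\kappa$, indexed by the theta characteristics. They are stable and fixed by $J[2]$, and $\cL^{15}=46$.
\item $\wedge^2E_\kappa=\bigoplus_{i=1}^6\alpha_i$, where the $\kappa\alpha_i$ are the six Weierstrass points. So $\End_0E_\kappa=\mathfrak{so}(\wedge^2E_\kappa)=\bigoplus_{i<j}\alpha_i\alpha_j$.
\item The Pfaffian sections $e_\kappa$, with zero locus $\{E:H^0(\wedge^2E\otimes\kappa)\ne0\}$, form a basis of $V^*$ of eigenvectors for $J[2]$.
\item At $E_\kappa$, the differentials of the fifteen $e_\mu$ with $\mu\ne\kappa$ are the projections onto the lines $H^1(\alpha_i\alpha_j)$.
\end{itemize}

Fix $\kappa$. Cup product sends a tangent vector at $E_\kappa$ to a skew form on $H^0(\wedge^2E_\kappa\otimes\kappa)=\CC^6$. This is an isomorphism, since $H^0(\kappa\alpha_i)\cdot H^0(\kappa\alpha_j)=H^0(K\alpha_i\alpha_j)$. The leading term of $e_\kappa$ is the Pfaffian of this form. So, after scaling, $x=(e_\mu)_{\mu\neq\kappa}\in\wedge^2\CC^6$ is a system of local coordinates in which
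\[
e_\kappa=G(x)=\Pf(x)+O(|x|^4).
\]
Put $x^\#=\nabla\Pf(x)$. Then $R_4$ has the equation $G-\sum x_\mu\partial_\mu G=-2\Pf(x)+\cdots=0$, and its Gauss map is
\begin{equation}\label{eq:gauss}
s=e_\kappa-\sum\partial_\mu G(x)\,e_\mu=e_\kappa-x^\#+O(|x|^3).
\end{equation}
The map $x\mapsto x^\#$ is a birational involution of $\PP^{14}$. It sends the forms of rank 4 onto the non-zero points of the 9-dimensional cone $\widehat G$ over the Grassmannian $G(2,6)$. The fibers are affine quadrics $\{x\in\wedge^2U:\Pf_U(x)=\text{const}\ne0\}$, with $\dim U=4$.

\begin{lem}\label{lem:local}
The map $W\to\cW_4$ is an isomorphism, and the cubics $C_\kappa=C_{E_\kappa}$ form a basis. In suitable affine coordinates on $\PP(W)$ centered at $C_\kappa$,
\[
y(x)=x^\#+O(|x|^3).
\]
For general $E\in R_4$, the vertex of $C_E$ is the point $s_E$, and $C_E$ is the only cubic of $\cW_4$ with this vertex.
\end{lem}

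\begin{proof}
Every hyperplane through $e_\kappa$ is a limit of hyperplanes $\theta_E^\perp$. So \eqref{eq:hitchin} gives $C_\kappa(s)=h(ds)$ on all of $V^*$. Let $\varphi_{ij}$ span $H^0(K\alpha_i\alpha_j)$. It is an isomorphism $E_\kappa\to E_\kappa\alpha_i\alpha_j$ times a section vanishing at two Weierstrass points. The fields $\varphi_{12},\varphi_{34},\varphi_{56}$ commute, and their product is a non-zero scalar vanishing at the six Weierstrass points. So $h(\varphi_{12},\varphi_{34},\varphi_{56})\ne0$, and similarly for any permutation of the indices. The vertex of $h$ is stable under $J[2]$, hence spanned by some of the $\varphi_{ij}$. It is therefore zero, and the vertex of $C_\kappa$ is $e_\kappa$.

The space $W$ has dimension 16 and is irreducible under its theta group, which extends the diagonal $J[4]\subset J^3$. So the non-zero equivariant map $W\to\cW_4$ is an isomorphism, and $J[2]$ has 16 distinct characters on $W$. The $C_\mu$ are pairwise non-proportional eigenvectors, so they form a basis.

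The fifteen quadrics $C_\mu(e_\kappa,\cdot,\cdot)$, $\mu\ne\kappa$, are non-zero with distinct characters, hence independent. So are the fifteen $C_\kappa(e_\mu,\cdot,\cdot)$. This proves the last assertion near $E_\kappa$, hence in general.

Write $C_E$ as a multiple of $C_\kappa+\sum y_\mu(x)C_\mu$. Its contraction with \eqref{eq:gauss} vanishes on $R_4$, by Proposition~\ref{prop:vertex}, and so is $O(|x|^3)$. This gives
\begin{equation}\label{eq:quadrics}
\sum y_\mu(x)\,C_\mu(e_\kappa,\cdot,\cdot)=\sum x^\#_\mu\,C_\kappa(e_\mu,\cdot,\cdot)+O(|x|^3).
\end{equation}
Thus the two sets of quadrics span the same space, and $y$ has the stated form.
\end{proof}

In particular $y:\SU_X(4)\dashrightarrow\PP(W)$ is dominant, and the closure $Y$ of $y(R_4)$ is birational to $\check B_4$.

\begin{prop}\label{prop:dual4}
The variety $\check B_4$ has dimension 9, and it is the unique irreducible component of $\cY_4$ through $e_\kappa$.
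\end{prop}

\begin{proof}
Along any arc in $R_4$ we have $C(s,\cdot,\cdot)=0$, where $C=C_E$ and $s=s_E$. Differentiating and contracting with $s$ gives $\dot C(s,s,\cdot)=0$. Doing so once more gives $\ddot C(s,s,s)=0$. So $s_E$ lies on every cubic of the second osculating space of $Y$ at $C_E$. The second osculating spaces of $\widehat G$ are the whole ambient space. By Lemma~\ref{lem:local} and rescaling, the same holds at a general point of $Y$. Hence $\check B_4\subset\cY_4$.

By \eqref{eq:gauss}, the tangent cone of $\check B_4$ at $e_\kappa$ contains $\widehat G$. By \eqref{eq:quadrics}, the cubics $C_\mu$ with $\mu\ne\kappa$ have a double point at $e_\kappa$, with fifteen independent leading quadrics. These vanish on $\widehat G$, so they span the Pl\"ucker quadrics, which generate its ideal. Thus the tangent cone of the scheme $\cY_4$ at $e_\kappa$ is the integral scheme $\widehat G$. The local ring of $\cY_4$ is then a domain of dimension 9, and the proposition follows.
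\end{proof}

To compute the degree of $B_4$ we will factor $\theta$ through $y$. The next lemma is a form of the Pfaffian description of the Coble cubic in \cite{GSW13}, \cite{RS19}. Let $W_0=H^0(J^2,\Theta(b)+\Theta(c)+\Theta(b+c))$. It has dimension 9 and is irreducible under its theta group, so it is spanned by the sections
\begin{equation}\label{eq:W0}
\vartheta(b-d)\,\vartheta(c-d)\,\vartheta(b+c+d),\qquad d\in J.
\end{equation}

\begin{lem}\label{lem:pfaff}
There is a non-zero cubic form $P$ on $W_0$ which vanishes at $\zeta$ exactly when the skew form $\zeta(b,c)\vartheta(b-c)\in\wedge^2V_3$ has rank at most 6.
\end{lem}

\begin{proof}
Let $\omega=\vartheta(a+b+c)\Pi(a,b,c;o)\in\wedge^3V_3$. By \eqref{eq:W0}, contraction with $\omega$ identifies $V_3^*$ with $\vartheta(b-c)W_0$. The form $\omega(s)$ kills $s$, so the vector of its $8\times8$ Pfaffians is $P(s)s$ for a cubic $P$. It remains to find a form of rank 8.

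The pairing $\vartheta(b-c)\vartheta(b+c+d)$ is non-degenerate of rank 4, by Wirtinger duality. So $\omega(\mathrm{ev}_d)$ has rank 4, and its kernel $K_d$ is the 5-dimensional span of the curve $\Theta+d$. For general $d'$, the space $K_d\cap K_{d'}$ is spanned by the two common points of the curves. Hence $\omega(\mathrm{ev}_{d'})$ has rank 2 on $K_d$, with kernel spanned by these points and $d$. For general $d',d''$ the two kernels are complementary in $K_d/\langle\mathrm{ev}_d\rangle$. So $\omega(\mathrm{ev}_d+\varepsilon\,\mathrm{ev}_{d'}+\varepsilon\,\mathrm{ev}_{d''})$ has rank 8 for small $\varepsilon\ne0$.
\end{proof}

\begin{prop}\label{prop:factor}
There is a cubic map $\psi:W\to V$ with $\psi(y_E)=\rho(E)\,\theta_E$. The map $y$ has degree 2.
\end{prop}

\begin{proof}
Let $E$ be general, so that $D_E$ is smooth and irreducible, and let $a\in D_E$. The Higgs field $\varphi=d\,\mathrm{ev}_a$ is the traceless part of a field of rank one, the product of the sections of $E\otimes a$ and of its Serre dual. By \eqref{eq:key} at the point $o$, the form $(y_E\Pi)(\mathrm{ev}_a,\cdot,\cdot)$ restricts on $\theta_E^\perp$ to $\tr(\varphi[\cdot,\cdot])(o)$, which has rank at most 6. The sections in the image of this form are divisible by $\vartheta(a-\cdot)$, and $\theta_E$ is not. So restricting to $\theta_E^\perp$ does not lower the rank, and $y_E(a,b,c)\vartheta(b-c)$ has rank at most 6.

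By the theorem of the cube, $y(3u,b-u,c-u)$ lies in $W_0\otimes H^0(J,12\Theta)$, where $u$ is the last variable. Applying $P$ gives a cubic map $\psi:W\to H^0(J,36\Theta)$. It is non-zero, because restriction to $u=0$ maps $W$ onto the span of \eqref{eq:W0}. We have just seen that $\psi(y_E)$ vanishes on $[3]^*D_E$, so it is a multiple of $[3]^*\theta_E$. As $y$ is dominant, $\psi$ takes values in $[3]^*V\cong V$, and $\psi(y_E)=\gamma(E)\theta_E$ with $0\ne\gamma\in H^0(\cL^8)$. Since $\dim Y<\dim B_4$, the section $\gamma$ vanishes on $R_4$. So $\gamma=\rho$ up to a constant.

Blow up the sixteen points $E_\kappa$, so that $\theta$ becomes a morphism. The exceptional divisor over $E_\kappa$ maps onto the hyperplane $H_\kappa=\{e_\kappa=0\}$ of $|4\Theta|$. By Lemma~\ref{lem:local}, its valuation extends the order of vanishing at the point $C_\kappa\in\PP(W)$, with ramification index 2 and residue degree 1. Since $\theta=\psi\circ y$, any other extension is centered on another prime divisor dominating $H_\kappa$. The only candidate is the divisor of $e_\kappa$ on $\SU_X(4)$, and $y$ is not constant on it, by Lemma~\ref{lem:local}. Hence $\deg y=2$.
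\end{proof}

\begin{prop}\label{prop:degree}
The map $R_4\dashrightarrow B_4$ has degree 2, and $\deg B_4=160$.
\end{prop}

\begin{proof}
The Jacobian of $y$ is a non-zero section of $\cL^{40}$, so it vanishes to order at most 5 along $R_4$. Let $n_1,\dots,n_6$ be local equations of $Y$ at a general point, and write $y^*n_i=\rho\,n_i'$. Then
\[
y^*(dn_1\wedge\dots\wedge dn_6)=\rho^5\,d\rho\wedge\sum\pm n_i'\,dn_1'\wedge\dots\widehat{dn_i'}\dots\wedge dn_6'+O(\rho^6).
\]
So $(y,[n'])$ maps $R_4$ dominantly to the projectivized normal bundle $\PP(N_Y)$. Since $\SU_X(4)/\sigma$ is birational to $\PP(W)$, this identifies $R_4/\sigma$ birationally with $\PP(N_Y)$. The involution $\sigma$ is non-trivial on $R_4$, because the $w_t$ do not vanish on $R_4^0$.

By Proposition~\ref{prop:factor}, $\psi$ vanishes to order exactly one along $Y$. So the induced map $\PP(N_Y)\dashrightarrow B_4$ is linear on each fiber $\PP^5$. It sends the fiber over $C_E$ onto the linear space along which $s_E$ is tangent to $B_4$. It is therefore birational.

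Finally, $R_4$ has multiplicity 3 at the sixteen reduced base points. Hence $2\deg B_4=8\cdot46-3\cdot16=320$.
\end{proof}

\section{The dual variety in higher rank}

We will show that $\delta_r=0$ for $r\ge5$. We first treat the model $\Phi$ of Section~\ref{sec:ram}, whose generic Hessian corank we denote by $\delta_r^0$, by adding one vertex at a time. The following lemma controls the Hessian when we start from a degenerate one.

\begin{lem}\label{lem:hess}
Let $F_\tau(x,\zeta_1,\dots,\zeta_m)$ be a holomorphic family of functions with a holomorphic family of critical points, equal to the origin for $\tau=0$, along which $\zeta_m=\tau$. Let $\Gamma$ be a linear subspace of the $x$-space, and put $\ell_i=\partial_{\zeta_i}F_0(\cdot,0)|_\Gamma$. Assume that:
\begin{itemize}
\item $F_0(\cdot,0)$ is critical along $\Gamma$, and the kernel of its Hessian is $\Gamma$;
\item $F_\tau(\cdot,\zeta)$ is affine on $\Gamma$ whenever $\zeta_m=0$.
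\end{itemize}
Then $\ker\Hess F_0$ contains $N=\bigcap\ker d\ell_i$. If the $d\ell_i$ are independent, it equals $N$, and for small $\tau\ne0$ the corank of $\Hess F_\tau$ is at most that of $\Hess\ell_m|_N$.
\end{lem}

\begin{proof}
The assertions on the kernel follow from the block form of the Hessian. For $k\in N$, the function $\partial_k^2F_\tau(x,\zeta)$ vanishes when $x\in\Gamma$ and $\zeta_m=0$. Its $x$-derivatives vanish at the origin for $\tau=0$, because $F_0(\cdot,0)$ is critical along $\Gamma$. So its derivative along the family of critical points is $\partial_k^2\ell_m$. Thus $\Hess\ell_m|_N$ is the first variation of the Hessian on its kernel.
\end{proof}

\begin{lem}\label{lem:K4}
We have $\delta_4^0=3$, and $v$ is general at a general point of $R_4^0$. On a contact locus, $a_{12},a_{13},a_{23}$ are affine coordinates, and $a_{34}$ is a non-constant affine function of $a_{12}$.
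\end{lem}

\begin{proof}
At a general point all $v_t$ and $w_t$ are non-zero. Rescaling $x_{ij}$ and $x_{ji}$ by equal factors, we may assume that $c_tv_t=1$. The critical equations then read $(x^2)_{ij}=-\alpha_{ij}x_{ij}$ for $i\ne j$.

Multiply this equation, and the $(i,j)$ entry of $x\cdot x^2=x^2\cdot x$, by $x_{ji}$. Subtract the same equations for the transpose of $x$, which is also critical. With $\{i,j,k,l\}=\{1,2,3,4\}$ we get
\[
w_{ikj}+w_{ilj}=0,\qquad(\alpha_{ik}-\alpha_{kj})w_{ikj}+(\alpha_{il}-\alpha_{lj})w_{ilj}=0 .
\]
So $\alpha_{ik}+\alpha_{lj}=\alpha_{il}+\alpha_{kj}$, which means that $\alpha_{ij}=d_i+d_j$ for a diagonal matrix $d$. Then $(x+d)^2$ is diagonal. It commutes with $x+d$, so it is scalar. If $\tr d\ne0$, then $x+d$ differs from a scalar by a matrix of rank one, and all $w_t$ vanish. Hence $\tr d=0$.

The Gauss image of the 8-dimensional $R^0_4$ thus lies in the $\PP^5$ of pairs $(d,v)$, and $\delta_4^0\ge3$. On a contact locus, $d_i^2+\sum_ja_{ij}$ is independent of $i$. So $a_{12}-a_{34}$, $a_{13}-a_{24}$ and $a_{23}-a_{14}$ are constant. The equations $u_{ijk}+u_{ijl}=-2\alpha_{ij}a_{ij}$ express the $u_t$ linearly in the $a_e$. Hence $\delta^0_4=3$, the Gauss image is dense in that $\PP^5$, and the coordinates are as stated.
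\end{proof}

Now let $r\ge4$ and add a vertex $0$. Write $x_{0i}=\lambda p_i$ and $x_{i0}=q_i$, with $p_1=q_1=1$. The functions of the model in rank $r+1$ are
\[
F=f(x)+\lambda\,p^TA(x)\,q,\qquad A_{ii}=\alpha_{0i},\quad A_{ij}=c_{0ij}v_{0ij}x_{ij}.
\]
Divide the critical equations for $p$ and $q$ by $\lambda$. We get a square linear system in the coefficients of $F$, holomorphic at $\lambda=0$, where it reads
\begin{equation}\label{eq:boundary}
df(x)=0,\qquad Aq=0,\qquad p^TA=0.
\end{equation}
Fix a general $x\in R_r^0$ and its critical function $f$. The determinant $\Delta=\det A$ is a polynomial in the $2r-1$ new coefficients $\alpha_{0i},v_{0i}$. It is multilinear and monic in the $\alpha_{0i}$, so a factorization would force some $A_{ij}A_{ji}$ to vanish identically. Hence $\Delta$ is irreducible, and so is each principal minor $\Delta_I$.

\begin{lem}\label{lem:corank}
For general $(p,q)$, the equations \eqref{eq:boundary} determine the new coefficients uniquely, and $A$ has corank 1. These solutions are dense in $\{\Delta=0\}$.
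\end{lem}

\begin{proof}
Put $w_{0ij}=p_ix_{ij}q_j-p_jx_{ji}q_i$. The equations determine the $\alpha_{0i}$ and leave
\begin{equation}\label{eq:laplace}
\sum_jc_{0ij}w_{0ij}v_{0ij}=0\qquad(1\le i\le r).
\end{equation}
This is a weighted Laplace equation for the $v_{0i}$ modulo constants. Multiply $p_k,q_k$ by $\eta$ for all $k>l$, and let $\eta\to0$. The system tends to the one for the first $l$ vertices, together with the equations for $k>l$ summed over $j\le l$. The case $l=1$ gives unique solvability.

Take $l=3$. In the limit, the three products $c_{0ij}w_{0ij}v_{0ij}$ for $ij=12,23,31$ are equal. The three $v_{0ij}$ add up to $v_{123}\ne0$, so none of them is zero. As $w_{123}\ne0$, the upper $3\times3$ block of $A$ cannot have rank 1, so it has rank 2. For $k>3$, the entry $\alpha_{0k}$ tends to infinity while the off-diagonal entries stay bounded, provided that $\sum_{j\le3}A_{kj}q_j\ne0$ in the limit. This gives corank 1.

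If that sum vanished identically, let $p_3,q_3$ tend to 0 as well. We would get $v_{012}=0$ and $A_{k1}q_1+A_{k2}q_2=0$, hence also $p_1A_{1k}+p_2A_{2k}=0$ by \eqref{eq:laplace}. For general $p,q$ this forces $v_{0k1}=v_{0k2}=0$. Then $v_{12k}=0$, contrary to Lemma~\ref{lem:model}.

So $A$ determines $(p,q)$, and density follows by counting dimensions.
\end{proof}

At such a point the determinant of the linear system has a simple zero. So the closure of $R_{r+1}^0$ is smooth and transversal to $\lambda=0$, and $F$ varies holomorphically on it. Since $A$ has corank 1, $p^TAq$ has a non-degenerate critical point in $(p,q)$. Eliminating these variables leaves
\begin{equation}\label{eq:reduced}
f(x)+\lambda\,Q(x),\qquad Q=\text{unit}\cdot\Delta .
\end{equation}

\begin{prop}\label{prop:model}
We have $\delta^0_5\le1$, and $\delta_r^0=0$ for $r\ge6$. For $r\ge6$ there is an edge $e$ such that the critical value, as a function of $(\alpha,v)$, has a branch which is holomorphic in $1/\alpha_e$ and the other coefficients near a point with $1/\alpha_e=0$.
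\end{prop}

\begin{proof}
Let $I=\{1,2,3,4\}$, and choose the $v_{0i}$ so that $v_{013}=v_{014}=v_{024}=0$. Then $v_{012},v_{023},v_{034}$ are non-zero by Lemma~\ref{lem:model}. Writing $\alpha_i=\alpha_{0i}$, we find
\begin{equation}\label{eq:path}
\Delta_I=(\alpha_1\alpha_2-b_{12})(\alpha_3\alpha_4-b_{34})-\alpha_1\alpha_4b_{23},
\end{equation}
where $b_e$ is a non-zero multiple of $a_e$.

For $r=4$, Lemma~\ref{lem:K4} shows that \eqref{eq:path} cuts a parabolic cylinder on the contact locus. So at a general point of $\{\Delta=0\}$ the function $Q$ cuts a smooth surface with non-zero second fundamental form. By Lemma~\ref{lem:hess}, the Hessian of \eqref{eq:reduced} has corank 2 at $\lambda=0$, and $\delta_5^0\le1$.

Now let $r\ge5$ with $\delta_r^0\le1$. Let $\mathsf B$ be the adjugate of $\Hess f$, a non-zero quadratic form on covectors. At $\lambda=0$ the Hessian of \eqref{eq:reduced} has determinant $-\mathsf B(d_xQ)$. So we must show that $\Delta$ does not divide $\mathsf B(d_x\Delta)$. Such a divisibility passes to principal minors, by taking the coefficient of $\alpha_k^2$. Suppose that it holds for all minors of size 4.

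On the zero locus of \eqref{eq:path}, the differentials $d_x\Delta_I$ are projectively dense in the span of $da_{12},da_{23},da_{34}$. Any two edges lie on a path with four vertices. So $\mathsf B$ vanishes on the span of all the $da_e$. If $\delta_r^0=0$, this is impossible, since $\binom r2>\frac12(r-1)^2$. If $\delta_r^0=1$, then $\mathsf B$ is the square of a tangent vector to $R^0_r$, which kills all $a_e$. The minors of size 3 show that it kills all $u_t$ too. This is impossible at a fold. Hence the divisibility fails for some $I$ of size 4, and $\delta_{r+1}^0=0$.

Finally take $k\notin I$, and let $\Delta'$ be the principal minor omitting $k$. There is a point where $\Delta'=0$ and $\mathsf B(d_x\Delta')\ne0$. The function $\Delta/\alpha_k$ is holomorphic in $1/\alpha_k$, with value $\Delta'$ at infinity. So near this point $f$ has a non-degenerate critical point on $\{\Delta/\alpha_k=0\}$, depending holomorphically on $1/\alpha_k$ and the other coefficients. This neighborhood contains solutions as in Lemma~\ref{lem:corank}, near which the critical value is that of \eqref{eq:reduced}. So it is the required branch, for $e=0k$.
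\end{proof}

\begin{prop}\label{prop:six}
We have $\delta_r=0$ for $r\ge6$.
\end{prop}

\begin{proof}
Take $s$ as in Lemma~\ref{lem:approx}. By \eqref{eq:expansion}, the Hessian of $s(\theta(z,\varepsilon\xi))$ in $(z,\xi)$ is
\begin{equation}\label{eq:blocks}
\begin{pmatrix}
H_v+\varepsilon s'(\partial_z^2f_0)+O(\varepsilon^2)&\varepsilon^2\sum g_e\,da_e+O(\varepsilon^3)\\[2pt]
*&\varepsilon^3\Hess f+O(\varepsilon^4)
\end{pmatrix},
\end{equation}
where $g_e=s_v(\partial_zf_e)$ and $H_v=2\sum v_{ij}\,z_i\wedge z_j$. Since $\delta^0_r=0$, the form $\Hess f$ is non-degenerate and $(\alpha,v)$ is general. The form $H_v$ is the tensor product of a symplectic form on $\CC^2$ with the skew form $v$ on $\{\nu\in\CC^r:\sum\nu_i=0\}$. For odd $r$ it is non-degenerate, and we are done.

For even $r$ its kernel is $\nu\otimes\CC^2$, with all $\nu_i\ne0$. Let $\mathcal V(\alpha,v)$ be the critical value of $f$. We have $\partial^2\mathcal V/\partial\alpha_e\partial\alpha_{e'}=-(\Hess f)^{-1}(da_e,da_{e'})$. Taking the Schur complement in \eqref{eq:blocks}, it suffices to show that
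\begin{equation}\label{eq:schur}
s'(\partial_z^2f_0)+\sum_{e,e'}\frac{\partial^2\mathcal V}{\partial\alpha_e\partial\alpha_{e'}}\,g_eg_{e'}
\end{equation}
is generically non-degenerate on $\nu\otimes\CC^2$.

Choose a node $n_e\in\Theta_i\cap\Theta_j$ with $f_e(n_e)\neq0$ for each $e=ij$. By Lemma~\ref{lem:basis}, $s'=\sum\alpha_e\,\mathrm{ev}_{n_e}/f_e(n_e)+s_{v'}$ for some $v'$, and $H_{v'}$ vanishes on $\nu\otimes\CC^2$. So the first term of \eqref{eq:schur} is $\sum\alpha_e\nu_i\nu_j\chi_e$. Here $\chi_e$ is a non-zero multiple of the non-degenerate binary form $d\theta_i(n_e)\,d\theta_j(n_e)$. On the branch given by Proposition~\ref{prop:model}, the second term stays bounded as $\alpha_e\to\infty$. Hence the determinant of \eqref{eq:schur} is not identically zero.
\end{proof}

In rank 5 the model only gives $\delta_5\le1$, and we need the results of Section~\ref{sec:four}.

\begin{prop}\label{prop:five}
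We have $\delta_5=0$.
\end{prop}

\begin{proof}
\textbf{Step 1: reduction to a surface in $\PP^3$.}
Consider the bundles $(E\otimes N)\oplus L$, with $E\in\SU_X(4)$ stable, $N\in J$ and $L=N^{-4}$. Near such a bundle, the moduli space has coordinates $E$, $N$ and $\lambda\,p\otimes q$, where $p$ and $q$ lie in the two 4-dimensional spaces of extensions between the summands. For $s\in V_5^*$,
\[
s(\theta)=s_N(\theta_E)+\lambda\,\beta_s(p,q)+O(\lambda^2).
\]
Here $s_N\in V_4^*$ is defined by $s_N(f)=s(\theta_L\cdot t_N^*f)$, and $\beta_s$ is bilinear. As before, divide the critical equations for $p,q$ by $\lambda$. Over $\lambda=0$, the determinant of the resulting system vanishes on
\[
\cE=\{(E,N,[p],[q]):E\in R_4\},
\]
an irreducible variety of dimension 22.

Near a sum of five line bundles, the rescaled system in the proof of Lemma~\ref{lem:approx} is holomorphic in $\varepsilon$ and $\lambda$ jointly, and at $\varepsilon=\lambda=0$ it reduces to \eqref{eq:boundary}. So on a non-empty open subset of $\cE$ the determinant has a simple zero along $\lambda=0$, and $\beta_s=\varepsilon A+O(\varepsilon^2)$ has corank 1. After eliminating $p,q$, the Hessian at $\lambda=0$ has the shape \eqref{eq:blocks}. Here $H_v$ is non-degenerate, by Lemmas~\ref{lem:K4} and~\ref{lem:corank}, and the Hessian of the model has corank 2. So the corank is at most 2.

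Take a general such point, and let $\Gamma$ be the 5-dimensional contact locus of $R_4$ through $E$. We apply Lemma~\ref{lem:hess} with $\zeta=(N,\lambda)$. The functions $\ell_1,\ell_2$ are the derivatives of $s_N$ in $N$, so they are linear forms on $\theta(\Gamma)=\PP^5$. The function $\ell_3$ is a unit times $\det\beta_s$. The bound on the corank shows that the $d\ell_i$ are independent. Let $\Sigma\subset\Gamma$ be the surface that they define. It remains to show that $\theta(\Sigma)$ has non-degenerate second fundamental form in the space $\PP^3=\{\ell_1=\ell_2=0\}$.

The surface $\Sigma$ is a fiber of the rational map
\[
\cE\dashrightarrow\cF=\{(N,[s]):s_N\in\check B_4\}.
\]
The variety $\cF$ is irreducible of dimension $2+9+9=20$. So the map is dominant, and we may study $\Sigma$ for any general point of $\cF$.

\smallskip
\textbf{Step 2: two facts at a base point.}
Let $N$ be general, let $s^0$ be general subject to $s^0_N=e_\kappa$, and let $U\subset\CC^6$ be a general 4-dimensional subspace. We claim that:
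\begin{enumerate}
\item[(a)] $\beta_{s^0}$ is non-degenerate at $E_\kappa$;
\item[(b)] $\ell_1=\ell_2=\Pf_U=0$ is a smooth quadric surface in $\PP(\wedge^2U)\subset H_\kappa$.
\end{enumerate}
Both conditions are open, and we may add to $s^0$ large multiples of $\mathrm{ev}_a$ for $a\in D_L\cong X$.

For general $a\in D_L$, both $E_\kappa Na$ and $La$ have exactly one section. So $\mathrm{ev}_a(\theta)$ is locally a $2\times2$ determinant, and $\beta_{\mathrm{ev}_a}$ is a product of linear forms $p(a)q(a)$. Each of them is the section, vanishing at a general point of $X$, of a stable bundle of rank 4 and slope 2. Suppose that such sections span a space of dimension $k$. Then $k\ge2$, and they generate a subsheaf of rank $k-1$ whose determinant has at least $k$ sections. For $k=2,3$ its degree would be at least $2(k-1)$, contradicting stability (compare \cite[\S2.1]{Pau10}). So $k=4$, and a sum over four general points $a$ gives (a).

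For (b), two general points of $D_L$ make the pencil $\langle\ell_1,\ell_2\rangle$ tend to the span of $\mathrm{ev}_b$ and $\mathrm{ev}_{b'}$, with $b,b'\in J$ general. These restrict to 2-forms $\ell_b,\ell_{b'}$ on $\CC^6$, and the $\ell_b$ span all 2-forms. If (b) failed, we would have
\[
(\ell_b\wedge\ell_{b'})^2=(\ell_b\wedge\ell_b)(\ell_{b'}\wedge\ell_{b'})
\]
for all $b,b'$ in the coordinate ring of the Grassmannian of the spaces $U$. This ring is factorial, so all the products $\ell_b\wedge\ell_{b'}$ would lie on one line. But they span all 4-forms.

\smallskip
\textbf{Step 3: specialization.}
Let $E=\varepsilon x+\cdots$ tend to $E_\kappa$ in $R_4$, with $x\in\wedge^2U$, and let $s\to s^0$ through general points of $\cF$ with $s_N=s_E$. The Gauss map has rank 9, and by \eqref{eq:gauss} its rescaling tends to $x\mapsto x^\#$, which also has rank 9. So near $E_\kappa$ the rescaled contact locus tends, on compact sets, to an affine quadric in $\wedge^2U$. This quadric covers the complement of $\{\Pf_U=0\}$ in $\PP(\wedge^2U)$ twice.

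The closure of $\Gamma$ contains no base point, so it is finite over $\theta(\Gamma)$, of degree 2 by Proposition~\ref{prop:degree}. Hence the points of $\Gamma$ outside a fixed neighborhood of $E_\kappa$ have images tending to $\{\Pf_U=0\}$. By (a), $\Sigma$ lies outside such a neighborhood. By (b), the limit of $\theta(\Sigma)$ is then supported on a smooth quadric surface. Under specialization, the dual of a component of the limit is contained in the limit of the duals \cite{Kle84}. So the dual of $\theta(\Sigma)$ in $\check\PP^3$ is a surface, which is what we had to show.
\end{proof}

\section{Finishing the proof and a rationality result}

\begin{proof}[Proof of the Main Theorem]
The first assertion is Proposition~\ref{prop:irr} and Lemma~\ref{lem:approx}. Part (1) is Corollary~\ref{cor:three}, and part (2) is Propositions~\ref{prop:dual4} and~\ref{prop:degree}. For $r\ge5$, the variety $\check B_r$ is a hypersurface by \eqref{eq:defect} and Propositions~\ref{prop:six} and~\ref{prop:five}. It cannot lie in $\cY_r$, which is contained in two distinct irreducible cubics. Part (4) is Lemma~\ref{lem:cones} and Proposition~\ref{prop:vertex}.
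\end{proof}

Proposition~\ref{prop:factor} also gives a rank-4 counterpart of the double cover $\SU_X(3)\to\PP^8$.

\begin{cor}
The map $E\mapsto C_E$ is a birational isomorphism from $\SU_X(4)/\sigma$ to the space $\PP^{15}$ spanned by the Coble cones. In particular $\SU_X(4)/\sigma$ is rational. The theta map becomes a map $\PP^{15}\dashrightarrow|4\Theta|$ of degree 15 given by cubics.
\end{cor}

\begin{rmk}
In rank 4, the local form $\theta=[x:G(x)]$ shows that the blow-up of the base points is also ramified along its exceptional divisors. So the full branch divisor of the resolved map is the union of $B_4$ and the sixteen hyperplanes $H_\kappa$, whose duals are the points $e_\kappa\in\check B_4$. For $r\ge5$ we make no claim about divisors lying over the base locus. We have also not computed the degrees of $B_r$ and $\check B_r$ for $r\ge5$, nor decided whether $\cY_4$ has components other than $\check B_4$.
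\end{rmk}

\end{document}
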